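# A short proof of Tsang's formula for Hopf–Galois structures of characteristically simple type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a finite non-abelian simple group. Tsang proved that the holomorph of $T^n$ has exactly $2^n(n|\mathrm{Aut}(T)|+1)^{n-1}$ regular subgroups isomorphic to $T^n$, and that all of them are inner. We give a short proof. The count is a single induction that eliminates one variable at a time, with no graphs and no enumeration of trees. The same argument extends the formula to every direct product of finite non-abelian simple groups.

## 1. Introduction

All groups are finite. The holomorph $\mathrm{Hol}(G)$ is the group of permutations $z\mapsto\alpha(z)y^{-1}$ of $G$, where $\alpha\in\mathrm{Aut}(G)$ and $y\in G$. Those with $\alpha$ inner form the normal subgroup
$$B(G)=\{z\mapsto xzy^{-1} : x,y\in G\},$$
and $\mathrm{Hol}(G)/B(G)\cong\mathrm{Out}(G)$. If $G$ has trivial centre, then $B(G)\cong G\times G$ via the parameters $(x,y)$.

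**Theorem 1** (Tsang [9, Theorem 1.1]). *Let $G=T^n$, where $T$ is non-abelian simple and $n\ge1$. Every regular subgroup of $\mathrm{Hol}(G)$ isomorphic to $G$ lies in $B(G)$, and the number of these subgroups is*
$$2^n\bigl(n|\mathrm{Aut}(T)|+1\bigr)^{n-1}.$$

In the notation of [9], this says that $\mathcal E'_{\rm out}(G,G)$ is empty and gives $\#\mathcal E'_{\rm inn}(G,G)$. By Greither–Pareigis [6] and Byott [1], the same number counts the Hopf–Galois structures of type $G$ on a Galois extension with group $G$.

### Previous work

The case $n=1$ is due to Carnahan and Childs [3].

For the count, Tsang starts from the fixed point free pairs of endomorphisms of Byott and Childs [2]. She attaches an undirected and a directed multigraph to each pair. By composing homomorphisms along paths and analysing components and cycles, she shows that a pair is fixed point free exactly when its graph is a tree. She then applies Clarke's enumeration of labelled trees by the degree of a given vertex. I know of no other proof of the count. The sequel [10], which counts the corresponding skew braces, also uses trees.

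For the containment in $B(G)$, Tsang uses cocycle relations, rank estimates for elementary abelian permutation groups, and Burnside's $p^aq^b$ theorem. The containment also follows from later work of Daldegan and Schneider [4, Theorem 1.1], combined with the solvability of $\mathrm{Out}(T)$. They prove that a transitive non-abelian characteristically simple subgroup of a wreath product in product action lies in the base group. Their proof invokes a theorem on the transitivity of components, and it determines the orbit lengths of the subgroup's intersection with the base group.

### What is new

1. **The count** (Lemma 3) is the main simplification. We allow the equations defining a fixed point to be drawn from an arbitrary list of homomorphisms. This more general problem keeps its form when a variable is eliminated. One induction therefore replaces both the graph-theoretic characterisation and the enumeration of trees.
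2. **The containment** (Lemma 2) follows the outline of [4]: pass to one orbit, project to one coordinate, and apply Legendre's formula. In the holomorph, a crude bound on one group order suffices. This removes both the component theorem and the determination of orbit lengths.
3. **An extension** (Theorem 4) to products of possibly non-isomorphic simple groups follows from the same two lemmas. It appears to be new, and it is not needed for Theorem 1.

The expression in Lemma 3 is, up to the factor $2^kk!$, that of the weighted Cayley formula. Merging two weights at each step is an idea familiar from the additive coalescent; see Pitman [7]. No result about either is used.

## 2. Background

Throughout, $T$ is non-abelian simple. We use the same two consequences of the classification of finite simple groups as [9]. Both concern $T$ alone.

* **(S)** $\mathrm{Out}(T)$ is solvable [5, Theorem 1.46]. Hence every perfect subgroup of $\mathrm{Hol}(T)$ lies in $B(T)$.
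* **(F)** Every automorphism of $T$ fixes a non-identity element [5, Theorem 1.48], [8].

Fact (F) is unavoidable, because the case $n=1$ of Theorem 1 implies it. If $\alpha$ fixed only the identity, the maps $z\mapsto xz\alpha(x)^{-1}$ would form a third regular copy of $T$, besides the left and right translations.

Call a group *semisimple* if it is a direct product of non-abelian simple groups. It is elementary that every normal subgroup of such a group is the product of some of the simple factors. This has the following standard consequences.

* Normal subgroups and quotients of semisimple groups are semisimple, and hence perfect.
* A homomorphism $T^k\to T$ is either trivial, or is $x\mapsto\alpha(x_j)$ for a unique $j\in\{1,\dots,k\}$ and a unique $\alpha\in\mathrm{Aut}(T)$. We say that it has *type $0$* or *type $j$*, respectively.
* $\mathrm{Aut}(T^n)=\mathrm{Aut}(T)^n\rtimes S_n$. Hence $\mathrm{Hol}(T^n)=\mathrm{Hol}(T)^n\rtimes S_n$, where $S_n$ permutes the coordinates.

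## 3. Proof of Theorem 1

**Lemma 2.** *Every transitive semisimple subgroup $R$ of $\mathrm{Hol}(T^n)$ lies in $B(T^n)$.*

*Proof.* It suffices to show that $R$ has trivial image in $S_n$. Then (S), applied in each coordinate, gives $R\le B(T)^n=B(T^n)$.

If $\Delta$ is an orbit of $R$ on the coordinates, then $R$ induces a transitive semisimple subgroup of $\mathrm{Hol}(T^\Delta)$. So we may assume that $R$ is transitive on the $n$ coordinates, and we must show that $n=1$.

Let $K=R\cap\mathrm{Hol}(T)^n$, and let $K_i$ be the kernel of the $i$th projection $K\to\mathrm{Hol}(T)$. Since $K_i\trianglelefteq K\trianglelefteq R$, each $K_i$ is a product of simple factors of $R$, and so is normal in $R$. But the $K_i$ are conjugate in $R$. They are therefore all equal to their intersection, which is trivial.

Thus the perfect group $K$ embeds in $\mathrm{Hol}(T)$, and hence in $B(T)\cong T^2$ by (S). Since $R$ is transitive on $T^n$ and $R/K$ embeds in $S_n$,
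$$|T|^n \quad\text{divides}\quad |T|^2\,n!.$$
As $T$ is not a $2$-group, some odd prime $p$ divides $|T|$. Legendre's formula now gives
$$n-2\le v_p(n!)=\sum_{i\ge1}\lfloor n/p^i\rfloor<\frac n{p-1}\le\frac n2 .$$
So $n\le3$, and $S_n$ is solvable. Its transitive subgroup $R/K$ is perfect, hence trivial, and so $n=1$. ∎

In the next lemma a list may contain repetitions. Entries in different positions count as different choices, and an entry may be chosen more than once.

**Lemma 3.** *Let $k\ge0$. Take a list of $w\ge1$ homomorphisms $T^k\to T$, of which $w_j$ have type $j$, for $0\le j\le k$. The number of ways to choose $f_1,g_1,\dots,f_k,g_k$ from the list so that the system*
$$f_1(x)=g_1(x),\quad\dots,\quad f_k(x)=g_k(x)$$
*has only the solution $x=1$ in $T^k$ is*
$$2^k\,k!\;w_0w_1\cdots w_k\;w^{k-1}.$$

*Proof.* We use induction on $k$. For $k=0$ we have $w_0=w$, and both numbers are $1$.

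Let $k\ge1$, and fix $f_1$ and $g_1$, of types $u$ and $v$. With the convention $x_0=1$, the first equation reads
$$\alpha(x_u)=\beta(x_v)$$
for some $\alpha,\beta\in\mathrm{Aut}(T)$. Let $E\le T^k$ be its group of solutions. We count the ways to complete the system.

*Case $u=v$.* The equation involves at most one variable, and $|E|>|T|^{k-1}$. This is clear if $u=0$, and otherwise follows from (F) applied to $\beta^{-1}\alpha$. So however the other equations are chosen, the map
$$E\to T^{k-1},\qquad x\mapsto\bigl(f_i(x)g_i(x)^{-1}\bigr)_{2\le i\le k},$$
takes the same value at two distinct points $x,y$. Then $y^{-1}x\neq1$ solves the whole system. This case contributes nothing.

*Case $u\ne v$.* By symmetry, say $u<v$. The equation says $x_v=\beta^{-1}\alpha(x_u)$, so deleting the coordinate $x_v$ identifies $E$ with $T^{k-1}$. Restrict every entry of the list to $E$, keeping the names of the remaining coordinates. Entries of type $v$ acquire type $u$, and all other entries keep their types. By induction, the number of ways to choose the other $k-1$ equations is
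$$2^{k-1}(k-1)!\;(w_u+w_v)\prod_{j\ne u,v}w_j\;\cdot\;w^{k-2}.$$

There are $w_uw_v$ choices of $(f_1,g_1)$ with types $(u,v)$. Summing over ordered pairs of distinct $u,v\in\{0,\dots,k\}$ gives the total
$$2^{k-1}(k-1)!\;w_0\cdots w_k\;w^{k-2}\sum_{u\ne v}(w_u+w_v).$$
The last sum equals $2kw$, which proves the formula. ∎

**Proof of Theorem 1.** The first assertion is a special case of Lemma 2.

For the count we pass to pairs of endomorphisms, as in [2]. A homomorphism $G\to B(G)\cong G\times G$ is a pair $(f,g)$ of endomorphisms of $G$, with $x$ acting by $z\mapsto f(x)zg(x)^{-1}$. The stabiliser of the point $1$ is $\{x: f(x)=g(x)\}$. Call the pair *fixed point free* if this stabiliser is trivial. Since there are $|G|$ points, this happens exactly when the homomorphism is an isomorphism onto a regular subgroup. Each regular copy of $G$ is the image of $|\mathrm{Aut}(G)|$ such isomorphisms, so
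$$\#\{\text{regular copies of $G$ in $B(G)$}\}=\frac{\#\{\text{fixed point free pairs}\}}{|\mathrm{Aut}(G)|}.\tag{1}$$

Put $a=|\mathrm{Aut}(T)|$, and write $f=(f_1,\dots,f_n)$ and $g=(g_1,\dots,g_n)$. Apply Lemma 3 to the list of all homomorphisms $T^n\to T$. Here $w_0=1$ and $w_1=\dots=w_n=a$, so there are
$$2^n\,n!\,a^n\,(na+1)^{n-1}$$
fixed point free pairs. Dividing by $|\mathrm{Aut}(G)|=n!\,a^n$ completes the proof. ∎

## 4. An extension to all semisimple groups

**Theorem 4.** *Let $G=T_1^{n_1}\times\dots\times T_r^{n_r}$, where the $T_i$ are pairwise non-isomorphic non-abelian simple groups and each $n_i\ge1$. Put*
$$a_i=|\mathrm{Aut}(T_i)|,\qquad h_i=|\mathrm{Hom}(G/T_i^{n_i},\,T_i)|.$$
*Every regular subgroup of $\mathrm{Hol}(G)$ isomorphic to $G$ lies in $B(G)$, and the number of these subgroups is*
$$\prod_{i=1}^r 2^{n_i}\,h_i\,(n_ia_i+h_i)^{n_i-1}.$$

*Proof.* The subgroups $T_i^{n_i}$ are characteristic, so $\mathrm{Hol}(G)=\prod_i\mathrm{Hol}(T_i^{n_i})$. Lemma 2, applied to each projection, gives the first assertion. Formula (1) still holds, since its proof needs only that $G$ has trivial centre.

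We count fixed point free pairs by induction on $r$, the case $r=1$ being Theorem 1. Number the factors so that $T_r$ has maximal order, and write $G=A\times M$ with $M=T_r^{n_r}$. Every homomorphism $M\to T_i$ with $i<r$ is trivial. So for $i<r$ the number $h_i$ is the same for $A$ as for $G$. For the same reason, an endomorphism $f$ of $G$ preserves $M$. It consists of an arbitrary endomorphism $\bar f$ of $G/M\cong A$ together with $n_r$ arbitrary homomorphisms $G\to T_r$.

We claim that $(f,g)$ is fixed point free if and only if both $(\bar f,\bar g)$ and $(f|_M,g|_M)$ are. If these two pairs are fixed point free, then a solution of $f(x)=g(x)$ lies in $M$ and is therefore trivial. Conversely, let $(f,g)$ be fixed point free. Its restriction to $M$ clearly is too. The map $x\mapsto f(x)g(x)^{-1}$ is injective on $G$, hence surjective. The induced map on $G/M$ is then surjective, hence injective, so $(\bar f,\bar g)$ is fixed point free.

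Now list the restrictions to $M$ of all homomorphisms $G\to T_r$. Exactly $h_r$ entries have type $0$. A homomorphism that is non-trivial on $M$ maps $M$ onto $T_r$, so it maps $A$ into the trivial centre of $T_r$. Hence each non-zero type occurs exactly $a_r$ times. By Lemma 3, each fixed point free pair $(\bar f,\bar g)$ comes from exactly
$$2^{n_r}\,n_r!\;h_r\,a_r^{n_r}\,(n_ra_r+h_r)^{n_r-1}$$
fixed point free pairs $(f,g)$. Since $|\mathrm{Aut}(G)|=|\mathrm{Aut}(A)|\,n_r!\,a_r^{n_r}$, the result follows from (1) and the induction hypothesis. ∎
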